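# Larger optical Schrödinger cat states from a lossy cavity using entangled input light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a cavity Rydberg system generates much larger Schrödinger cat states if the reflected pulse is one beam of two-mode squeezed light. A homodyne measurement erases part of the which-way information carried by the lost photons, and the entanglement permits noise-free amplification of the cat. A mean photon number of 28 has been predicted for an existing cavity. For the same cavity and visibility, and likewise with lossless optics outside the cavity, we obtain 57 at 15 dB of squeezing, 100 at 20 dB, and 150 in the limit of strong squeezing. We prove that no input state exceeds 150.5 in a single reflection without postselection. We also find that the earlier prediction merges two distinguishable loss channels. When they are separated, coherent input light is limited to 7.5.

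## I. Introduction

In Schrödinger's thought experiment [1], a microscopic system becomes entangled with two macroscopically different states. The optical version is a qubit entangled with two coherent states $|\pm\alpha\rangle$. The larger $\alpha$ is, the smaller is the fraction of the light that can be lost before the environment learns the state of the qubit.

Wang and Duan [2] proposed generating such states by reflecting a laser pulse from a cavity containing an atom, and Hacker et al. [3] realized this. The performance of cavity schemes is governed by the internal cooperativity $C_\text{int}$, with errors that typically scale as $C_\text{int}^{-1/2}$ [4–7]. Recent proposals add feedforward [8] or single-mode squeezed input [5, 9], or use photon counting instead of a qubit [10].

Hegels, Stolz, Rempe, and Dürr [11] analyzed cavity Rydberg electromagnetically induced transparency (EIT). They argued that spontaneous emission can be made to carry no which-way information, so that only mirror loss remains. For the cavity of Ref. [12], they predicted $\alpha^2=28$. A subsequent experiment [13] reached $\alpha^2=2.4$, the present record for optical cat states entangled with a qubit, and named the prediction of Ref. [11] as its goal.

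Here, we go beyond the mirror-loss limit by entangling the input pulse with a second beam that bypasses the cavity. The scheme is deterministic and produces the same family of states as Ref. [11]. Its cat size approaches $\alpha^2=C_\text{int}/8$, which grows linearly with the atom number. We prove that this is optimal among all input states to within half a photon. We also correct the result of Ref. [11] for coherent input light. Our improvement does not depend on this correction.

Several ingredients are known. A strong carrier turns a weak conditional phase into a conditional displacement [14]. Two-mode squeezing improves qubit readout [15, 16]. Closest to our scheme, Shi and Zhuang [17] placed a transducer between a two-mode squeezer and an antisqueezer to raise its efficiency without adding noise, and our gain has the same origin. We also use quantum erasure [18], homodyne feedforward in place of an inline squeezer [19], and the robustness of squeezed cats against loss [20]. To our knowledge, the resulting suppression of cat-state decoherence and the matching upper bound are new.

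## II. Cat-state generation

### A. General scheme

As in Ref. [11], the target is the state

$$
\rho=f|{\uparrow},\alpha\rangle\langle{\uparrow},\alpha|+(1-f)|{\downarrow},-\alpha\rangle\langle{\downarrow},-\alpha|+V\sqrt{f(1-f)}\,\big(|{\downarrow},-\alpha\rangle\langle{\uparrow},\alpha|+\text{H.c.}\big), \tag{1}
$$

where a known phase and a common displacement have been removed. We write the visibility as

$$
V=V_0\,e^{-2\xi\alpha^2}. \tag{2}
$$

Here, $V_0$ describes imperfections of the qubit, and $\xi$ equals $L_\text{gen}/(1-L_\text{gen})$ in the notation of Ref. [11]. Following that work, we quote cat sizes at $V/V_0=e^{-1}$, where $\alpha^2=1/2\xi$.

Our scheme has four steps.

1. A signal mode $s$ and an idler mode $i$ are prepared in a two-mode squeezed vacuum with $\bar n$ photons per mode. The signal is displaced by $\alpha_\text{in}$.
2. The signal is reflected from the cavity, and its qubit-independent mean field is removed by a displacement.
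3. Signal and idler are combined on a beam splitter. One output is measured by homodyne detection. The result determines a displacement of the other output and a phase shift of the qubit.
4. The remaining output is a squeezed version of Eq. (1). A phase-sensitive amplifier undoes the squeezing.

All measurement outcomes are accepted.

### B. Cavity Rydberg EIT

We use the quantum model of Ref. [11], with its assumptions of long pulses and linear response. The cavity field decays at a rate $\kappa=\kappa_\text{in}+\kappa_H$, through the input coupler and through mirror loss, and $\eta_\text{esc}=\kappa_\text{in}/\kappa$. It couples with collective cooperativity $C$ to an atomic transition $|g\rangle\leftrightarrow|e\rangle$, whose dipole decays at a rate $\gamma$. Coupling light with Rabi frequency $\Omega_c$ connects $|e\rangle$ to a Rydberg state, whose coherence with $|g\rangle$ decays at a rate $\gamma_{rg}/2$.

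The signal is detuned by $\Delta_\text{cav}$ from the cavity and by $\Delta_s$ from the atoms. The qubit state $\sigma\in\{\uparrow,\downarrow\}$ sets the two-photon detuning $\Delta_{2,\sigma}$. Complete Rydberg blockade means $|\Delta_{2,\uparrow}|\to\infty$. All numbers below are evaluations of closed formulas for the parameters $C=21$ and $1-\eta_\text{esc}=1.75\%$ of Refs. [11, 12].

An incoming photon is reflected with amplitude $r_\sigma$. It is lost at the mirrors with amplitude $m_\sigma$, by spontaneous emission with amplitude $a_\sigma$, and by Rydberg decay or dephasing with amplitude $w_\sigma$. Appendix A gives

$$
\begin{aligned}
r_\sigma&=-1+\frac{2\eta_\text{esc}z_\sigma}{Z_\sigma}, &
m_\sigma&=\frac{2\sqrt{\eta_\text{esc}(1-\eta_\text{esc})}\,z_\sigma}{Z_\sigma},\\
a_\sigma&=\frac{2\sqrt{\eta_\text{esc}C}}{Z_\sigma}, &
w_\sigma&=\frac{\sqrt{\Lambda^2-1}}{1-2i\Delta_{2,\sigma}/\gamma_{rg}}\,a_\sigma,
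\end{aligned}\tag{3}
$$

with $\Lambda^2=1+\Omega_c^2/2\gamma\gamma_{rg}$, $h=1-i\Delta_\text{cav}/\kappa$, and

$$
z_\sigma=1-\frac{i\Delta_s}{\gamma}+\frac{\Lambda^2-1}{1-2i\Delta_{2,\sigma}/\gamma_{rg}},\qquad Z_\sigma=hz_\sigma+C. \tag{4}
$$

We collect the loss amplitudes in the vector $\boldsymbol\ell_\sigma=(m_\sigma,a_\sigma,w_\sigma)$, which obeys $|r_\sigma|^2+|\boldsymbol\ell_\sigma|^2=1$.

Writing $\delta r=r_\uparrow-r_\downarrow$ etc., we find two relations that hold for all detunings and Rabi frequencies. The first is

$$
\delta m=\sqrt{\frac{1-\eta_\text{esc}}{\eta_\text{esc}}}\;\delta r,\qquad \delta a=-\frac{h}{\sqrt{\eta_\text{esc}C}}\;\delta r. \tag{5}
$$

The second is

$$
|m_\uparrow a_\downarrow-m_\downarrow a_\uparrow|^2=K|\delta r|^2,\qquad K=\frac{4}{C_\text{int}},\qquad C_\text{int}=\frac{C}{1-\eta_\text{esc}}. \tag{6}
$$

For our parameters, $C_\text{int}=1200$. Equation (5) will set the limit for coherent input light, and Eq. (6) the limit for arbitrary input light.

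## III. Decoherence caused by photon loss

### A. Coherent input light

For a coherent input state, all outputs are coherent states. Hence $\alpha=|\alpha_\text{in}\delta r|/2$ and $V=V_0\exp(-|\alpha_\text{in}\delta\boldsymbol\ell|^2/2)$. Equation (5) gives

$$
\xi=\frac{|\delta\boldsymbol\ell|^2}{|\delta r|^2}\ \ge\ \xi_0=\frac{1-\eta_\text{esc}}{\eta_\text{esc}}+\frac1{\eta_\text{esc}C}. \tag{7}
$$

This corresponds to $\alpha^2\le7.5$. Varying the input coupler at fixed $C_\text{int}$ helps little. The optimum lies at the known value $\kappa_\text{in}/\kappa_H=\sqrt{1+C_\text{int}}$ [4, 7] and gives $\alpha^2=(\sqrt{1+C_\text{int}}-1)/4=8.4$.

Reference [11] obtains only the first term of $\xi_0$, and hence $\alpha^2=28$. There, the spontaneously emitted amplitude is inferred from conservation of energy, so that its square equals our $|a_\sigma|^2+|w_\sigma|^2$. On resonance and for complete blockade, this sum is indeed independent of $\sigma$ at $\Lambda=C$.

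However, the two terms belong to different reservoirs. With blockade, the atomic loss is entirely in $a_\uparrow$. Without blockade, a fraction $1-\Lambda^{-2}$ of it is in $w_\downarrow$. Equal total losses therefore do not hide the qubit state, and Eq. (3) gives $\alpha^2=4.2$ at $\Lambda=C$, see appendix A. The physical content of Eq. (5) is that the qubit can change the reflected field only by changing the atomic dipole, which also radiates into free space.

### B. Entangled input light

We now turn to the scheme of Sec. II A. Let $\boldsymbol u_\sigma=(r_\sigma,\boldsymbol\ell_\sigma)$, and let $\boldsymbol b$ collect the annihilation operators of the reflected mode and the three loss modes. After the reflection, the light is in the state $\hat D(\alpha_\text{in}\boldsymbol u_\sigma)|\Psi(\boldsymbol u_\sigma)\rangle$, where $\hat D$ is the displacement operator and

$$
|\Psi(\boldsymbol u)\rangle=\sqrt{1-q^2}\,\exp\!\big(q\,b_i^\dagger\,\boldsymbol u\cdot\boldsymbol b^\dagger\big)|0\rangle,\qquad q^2=\frac{\bar n}{\bar n+1}. \tag{8}
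$$

We set $\Delta_s=\Delta_\text{cav}=0$ and let both $\boldsymbol u_\sigma$ approach a common real vector $\boldsymbol u=(r,\boldsymbol\ell)$, keeping $\beta=\alpha_\text{in}\delta r/2$ fixed and real. The reflection loss is then $\lambda=1-r^2$. There are two convenient operating points.

- **Point I.** The blockade is complete and the coupling light is far detuned. We take $\Delta_{2,\downarrow}\to\infty$ and then $\Lambda\to\infty$. Hence $z_\sigma\to1$, $r=-1+2\eta_\text{esc}/(C+1)$, and $\lambda=17.1\%$.
- **Point II.** The qubit causes only a finite, uniform level shift $U$, so that $\Delta_{2,\downarrow}=0$ and $\Delta_{2,\uparrow}=-U$. We take $\Lambda\to\infty$. Hence $|z_\sigma|\to\infty$, $r=2\eta_\text{esc}-1$, and $\lambda=6.9\%$.

At both points, $w_\sigma$ and $\delta w/\delta r$ vanish in the limit, see Eq. (A4). At point I, our amplitudes become those of Ref. [11]. The following results thus hold in that model as well.

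The limit is controlled by the exact overlap

$$
\langle\Psi(\boldsymbol u)|\Psi(\boldsymbol u_\sigma)\rangle=\frac1{1+\bar n(1-\boldsymbol u\cdot\boldsymbol u_\sigma)}. \tag{9}
$$

At both points, Eq. (3) gives $|1-\boldsymbol u\cdot\boldsymbol u_\sigma|=|r-r_\sigma|$. Hence, we can replace $|\Psi(\boldsymbol u_\sigma)\rangle$ by $|\Psi\rangle=|\Psi(\boldsymbol u)\rangle$ if $\bar n|r-r_\sigma|\ll1$. For every finite $\bar n$, the error vanishes in the limit.

The mean displacement $\alpha_\text{in}(\boldsymbol u_\uparrow+\boldsymbol u_\downarrow)/2$ is removed from the signal in step 2 and is irrelevant in the environment. Up to a known qubit phase, there remains a displacement by $\pm(\beta,\boldsymbol d)$ for $\sigma=\uparrow,\downarrow$. The vector $\boldsymbol d=\beta\,\delta\boldsymbol\ell/\delta r$ is real according to Eq. (5).

We decompose $\boldsymbol d$ into components parallel and perpendicular to $\boldsymbol\ell$, which defines two loss modes $\parallel$ and $\perp$. Equation (5) gives $|\boldsymbol d|^2=\xi_0\beta^2$, and Eq. (6) gives $|\boldsymbol\ell\times\boldsymbol d|^2=K\beta^2$. Hence

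$$
d_\perp^2=\frac K\lambda\beta^2,\qquad d_\parallel^2=\Big(\xi_0-\frac K\lambda\Big)\beta^2. \tag{10}
$$

We choose the sign of the reflected mode such that $r>0$. We use quadratures $x=b+b^\dagger$ and $p=i(b^\dagger-b)$, which have unit variance in vacuum. The state of the light is then $e^{\mp i\Pi}|\Psi\rangle$, with

$$
\Pi=\beta p_s+d_\parallel p_\parallel+d_\perp p_\perp,\qquad
|\Psi\rangle\propto\exp\!\big[q\,b_i^\dagger\big(r\,b_s^\dagger+\sqrt\lambda\,b_\parallel^\dagger\big)\big]|0\rangle. \tag{11}
$$

Mode $\parallel$ contains $\lambda\bar n$ thermal photons, which mask its displacement. Mode $\perp$ is not masked.

### C. Size and visibility of the cat state

Let $t=qr$ and

$$
G=\frac1{1-t^2}=\frac{1+\bar n}{1+\lambda\bar n}. \tag{12}
$$

The operators $b_1=\sqrt G(b_s-tb_i^\dagger)$ and $b_2=\sqrt G(b_i-tb_s^\dagger)$ describe two independent bosonic modes. Equation (11) implies $b_s|\Psi\rangle=tb_i^\dagger|\Psi\rangle$, so that $b_1|\Psi\rangle=0$. Hence, despite the loss, mode 1 is exactly in the vacuum state and factorizes from all other modes.

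Using $p_s=\sqrt G(p_1-tp_2)$, we obtain

$$
\Pi=\alpha p_1-t\alpha p_2+d_\parallel p_\parallel+d_\perp p_\perp,\qquad \alpha=\sqrt G\,\beta. \tag{13}
$$

The first term puts mode 1 into the pure coherent states $|\pm\alpha\rangle$. The other three terms store which-way information elsewhere.

We now measure $p_2=\sqrt G(p_i+tp_s)$. As $p_2$ commutes with $\Pi$, the outcome reveals nothing about $\sigma$. The second term in Eq. (13) becomes a known qubit phase.

The measurement also erases most of the third term. The second moments of $|\Psi\rangle$ are

$$
\begin{gathered}
\langle p_s^2\rangle=1+2r^2\bar n,\qquad \langle p_i^2\rangle=1+2\bar n,\qquad \langle p_\parallel^2\rangle=1+2\lambda\bar n\equiv N,\\
\langle p_sp_\parallel\rangle=2r\sqrt\lambda\,\bar n,\qquad
\frac{\langle p_sp_i\rangle}{r}=\frac{\langle p_\parallel p_i\rangle}{\sqrt\lambda}=-2\sqrt{\bar n(\bar n+1)}.
\end{gathered}\tag{14}
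$$

They yield $\langle p_2^2\rangle=N$ and $\langle p_2p_\parallel\rangle=-\sqrt{N^2-1}$. Given the outcome, $p_\parallel$ is therefore Gaussian with a known mean and with variance $N-(N^2-1)/N=1/N$.

Tracing out the environment multiplies the qubit coherence by the conditional average of $\exp[2i(d_\parallel p_\parallel+d_\perp p_\perp)]$. Its phase is known and is removed in step 3. For every outcome, we obtain the state (1) with

$$
V=V_0\exp\!\Big(-2d_\perp^2-\frac{2d_\parallel^2}{N}\Big). \tag{15}
$$

Combining Eqs. (10), (12), (13), and (15), we arrive at our main result

$$
\xi=\frac{1+\lambda\bar n}{1+\bar n}\left(\frac K\lambda+\frac{\xi_0-K/\lambda}{1+2\lambda\bar n}\right). \tag{16}
$$

It remains to show that steps 3 and 4 measure $p_2$ and deliver mode 1. We choose the beam-splitter outputs $b_-=(b_s-tb_i)/\sqrt{1+t^2}$ and $b_+=(b_i+tb_s)/\sqrt{1+t^2}$. Using $G(1+t^2)=2G-1$, we find

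$$
p_2=\sqrt{2G-1}\,p_+,\qquad x_1=\sqrt{2G-1}\,x_-,\qquad p_1=\frac{p_-+2tG\,p_+}{\sqrt{2G-1}}. \tag{17}
$$

Hence, one measures $p_+$, shifts $p_-$ by $2tG\,p_+$, and amplifies $x_-$ with power gain $2G-1$. At point I, this gain never exceeds 10.3 dB.

### D. Parameter optimization

Equation (16) equals $\xi_0$ at $\bar n=0$ and decreases monotonically with $\bar n$. For $\bar n\to\infty$, the reflection loss $\lambda$ drops out and we obtain

$$
\xi\to K=\frac{4(1-\eta_\text{esc})}{C},\qquad \alpha^2\to\frac{C_\text{int}}8=150. \tag{18}
$$

At any given visibility, this exceeds the photon number predicted in Ref. [11] by a factor $C/4\eta_\text{esc}=5.3$. It exceeds the limit (7) for coherent light by a factor of 20. Table I lists results for finite squeezing. At point I, 11 dB suffice to surpass 28.

**Table I.** Cat size $\alpha^2=1/2\xi$ from Eq. (16). The squeezing in dB is $10\log_{10}[(1+q)/(1-q)]$.

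| Squeezing | 0 dB | 10 dB | 15 dB | 20 dB | $\infty$ |
|---|---|---|---|---|---|
| $\bar n$ | 0 | 2.0 | 7.4 | 24.5 | $\infty$ |
| Point I | 7.5 | 24 | 57 | 100 | 150 |
| Point II | 7.5 | 21 | 49 | 90 | 150 |

One might hope to gain more with a large conditional phase shift or with non-Gaussian light. Appendix B rules this out.

**Upper bound.** Let $C_\text{int}\ge4$, with arbitrary detunings, coupling Rabi frequency, and input coupler. Let the signal mode and any number of ancillas be in an arbitrary state that is independent of the qubit. After one reflection, allow any trace-preserving operation on the reflected light and the ancillas, including measurements that control phase shifts of the qubit. If the result is the state (1), then

$$
\alpha^2\le\Big(\frac{C_\text{int}}8+\frac12\Big)\ln\frac{V_0}V. \tag{19}
$$

Hence, the optimum for this cavity at $V/V_0=e^{-1}$ lies between 150 and 150.5. The bound does not cover postselection or repeated interactions with the qubit.

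### E. Limitations

Like the number 28, Table I includes only loss inside the cavity. Steps 1–3 tolerate additional loss at the percent level. Appendix C considers a 20 dB source with 2% loss in each beam. This corresponds to about 15 dB of detectable squeezing, a level demonstrated for a single mode [21]. We obtain $\alpha^2=58$, with slightly mixed cat components.

Step 4 is more demanding, because a large unsqueezed cat is fragile regardless of how it was made. A loss $L$ behind the amplifier changes $\xi$ to $(\xi+L)/(1-L)$, just as loss behind the cavity does in Ref. [11]. For example, $L=0.5\%$ reduces $\alpha^2=100$ to 50. If a squeezed cat is acceptable, step 4 can be omitted. The overlap of the two components is $e^{-2\alpha^2}$ in either case.

Finally, linear response requires a low Rydberg population. Its time integral is $|w_\sigma\alpha_\text{in}|^2/\gamma_{rg}$, which becomes $4\beta^2/U|\delta r|$ at point II. For 15 dB, $|\delta r|=0.03$, and $U=2\pi\times5$ MHz, this is 37 µs. With $\gamma=2\pi\times3$ MHz, this example needs $\Omega_c\approx2\pi\times290$ MHz. The same integral is 42 µs for the proposal of Ref. [11], where $1/\gamma_{rg}=7$ µs.

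In both schemes, the pulse must be long compared with this time to avoid self blockade, and the qubit must remain coherent throughout. Our scheme additionally needs a blockade shift exceeding the coupling detuning (point I) or a nearly uniform shift (point II). Equation (18) is thus the limit set by photon loss. We do not claim that the apparatus of Ref. [13] can reach it without modification.

## IV. Conclusions

We determined, to within half a photon, the largest cat state that a single reflection from a cavity Rydberg EIT system can generate deterministically in linear response. Coherent input light gives at most about $\sqrt{C_\text{int}}/4$ photons. Two-mode squeezed light raises this to $C_\text{int}/8$, and no other input state does appreciably better. For existing mirrors and atom numbers, this is 150 photons. The conditional-displacement gate of Ref. [7] needs no strong carrier and is a natural candidate for applying the same idea to a single atom.

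## Appendix A: Loss channels in cavity Rydberg EIT

The quantum model of Ref. [11], which extends Ref. [22], describes the cavity field $\mathcal E$, the optical coherence $P$, and the Rydberg coherence $S$ as bosonic modes. For real $\Omega_c$, and omitting vacuum noise terms, it reads

$$
\begin{aligned}
\mathcal E_\text{out}&=\sqrt{2\kappa_\text{in}}\,\mathcal E-\mathcal E_\text{in},\\
\partial_t\mathcal E&=-\kappa h\,\mathcal E+i\sqrt{\kappa\gamma C}\,P+\sqrt{2\kappa_\text{in}}\,\mathcal E_\text{in},\\
\partial_tP&=-(\gamma-i\Delta_s)P+i\sqrt{\kappa\gamma C}\,\mathcal E+\tfrac i2\Omega_cS,\\
\partial_tS&=-(\tfrac12\gamma_{rg}-i\Delta_{2,\sigma})S+\tfrac i2\Omega_cP.
\end{aligned}\tag{A1}
$$

All couplings between $\mathcal E$, $P$, and $S$ are Hamiltonian. The damping matrix that describes loss is therefore $\operatorname{diag}(2\kappa_H,2\gamma,\gamma_{rg})$. To preserve the commutation relations, the commutators of the noise operators must be given by the same matrix. Hence, there are three orthogonal loss channels, with output fields $\sqrt{2\kappa_H}\,\mathcal E$, $\sqrt{2\gamma}\,P$, and $\sqrt{\gamma_{rg}}\,S$. A reservoir shared by $P$ and $S$ would produce cross-damping terms, which Eq. (A1) does not contain.

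The steady state is

$$
S=\frac{i\Omega_cP}{\gamma_{rg}-2i\Delta_{2,\sigma}},\qquad P=i\sqrt{\frac{\kappa C}\gamma}\,\frac{\mathcal E}{z_\sigma},\qquad \mathcal E=\frac{\sqrt{2\kappa_\text{in}}}{\kappa}\frac{z_\sigma}{Z_\sigma}\mathcal E_\text{in}. \tag{A2}
$$

Up to fixed phases of the loss modes, this gives Eq. (3). Moreover, $|w_\sigma|^2=(\operatorname{Re}z_\sigma-1)|a_\sigma|^2$. Using $\operatorname{Re}(z_\sigma Z_\sigma^*)=|z_\sigma|^2+C\operatorname{Re}z_\sigma$, we find $1-|r_\sigma|^2=|m_\sigma|^2+|a_\sigma|^2\operatorname{Re}z_\sigma=|\boldsymbol\ell_\sigma|^2$.

Appendix A of Ref. [11] rejects $\sqrt{2\gamma}P$ as the spontaneously emitted field because energy would not be conserved. The missing power is exactly $\gamma_{rg}|S|^2$. This energy may eventually leave as fluorescence, but only after a decay or dephasing event. It does not contribute to the elastically scattered field, whose amplitude is proportional to the mean dipole $P$.

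With $Q=(z_\uparrow-z_\downarrow)/Z_\uparrow Z_\downarrow$, Eq. (3) yields

$$
\begin{gathered}
\delta r=2\eta_\text{esc}CQ,\qquad \delta m=2\sqrt{\eta_\text{esc}(1-\eta_\text{esc})}\,CQ,\qquad \delta a=-2\sqrt{\eta_\text{esc}C}\,hQ,\\
m_\uparrow a_\downarrow-m_\downarrow a_\uparrow=4\eta_\text{esc}\sqrt{(1-\eta_\text{esc})C}\;Q.
\end{gathered}\tag{A3}
$$

This proves Eqs. (5) and (6). For $\Delta_s=\Delta_\text{cav}=0$, we also have $w_\sigma=(z_\sigma-1)a_\sigma/\sqrt{\Lambda^2-1}$, so that

$$
\Big|\frac{\delta w}{\delta r}\Big|^2=\frac{(C+1)^2}{\eta_\text{esc}C(\Lambda^2-1)}. \tag{A4}
$$

This vanishes for $\Lambda\to\infty$, for any two-photon detunings. At $\Lambda=C=21$, it adds 0.053 to $\xi_0=0.066$, which gives the value $\alpha^2=4.2$ of Sec. III A.

## Appendix B: Upper bound for arbitrary input light

In this appendix, we prove Eq. (19). We bound both the visibility and the cat size in terms of the generating function $\Phi(\zeta)=\sum_nP_n\zeta^n$, where $P_n$ is the photon-number distribution of the incoming signal. We then connect the two bounds using complex analysis. The function $\Phi$ is analytic in the open unit disk, continuous on the closed disk, and obeys $|\Phi|\le1$ there.

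By adding an ancilla, we may assume that the input state is pure. We relabel the qubit states as $j=1,2$ such that the losses $\lambda_j=|\boldsymbol\ell_j|^2$ obey $0<\lambda_1\le\lambda_2$. We define

$$
\cos\vartheta=\frac{|\boldsymbol\ell_1^*\cdot\boldsymbol\ell_2|}{\sqrt{\lambda_1\lambda_2}},\qquad y=1-\lambda_2\sin^2\vartheta.
$$

By the Lagrange identity, $\lambda_1\lambda_2\sin^2\vartheta$ is the sum of the squared moduli of the $2\times2$ minors of $(\boldsymbol\ell_1,\boldsymbol\ell_2)$. One of these is given by Eq. (6). Hence

$$
K|r_1-r_2|^2\le\lambda_1(1-y),\qquad |r_2|^2\le y\le1. \tag{B1}
$$

### 1. Visibility

We expand the state after the reflection as $\sum_k|\phi_{jk}\rangle|k\rangle_j$. Here, $|k\rangle_j$ is the Fock state with $k$ photons in the loss mode $\boldsymbol\ell_j/\sqrt{\lambda_j}$, and $\|\phi_{jk}\|^2$ is the probability of losing $k$ photons. These Fock states obey $|{}_1\langle k'|k\rangle_2|=\delta_{kk'}\cos^k\vartheta$.

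After tracing out the environment, the off-diagonal qubit block, divided by $V_0\sqrt{f(1-f)}$, has a trace norm of at most

$$
\sum_k\|\phi_{1k}\|\,\|\phi_{2k}\|\cos^k\vartheta\le\Big(\sum_k\|\phi_{2k}\|^2\cos^{2k}\vartheta\Big)^{1/2}=\sqrt{\Phi(y)}.
$$

We used the Cauchy–Schwarz inequality and the binomial distribution of $k$ for given $n$.

Subsequent processing maps this block as $B\mapsto\sum_le^{i\theta_l}O_lBO_l^\dagger$ with $\sum_lO_l^\dagger O_l=1$. This cannot increase the trace norm, because $\sum_l\|O_l\phi\|\,\|O_l\psi\|\le\|\phi\|\,\|\psi\|$ for all vectors $\phi,\psi$. Hence

$$
(V/V_0)^2\le\Phi(y). \tag{B2}
$$

### 2. Cat size

This step is a standard argument for beam-splitter channels, see, e.g., Ref. [23]. Let $\rho_j$ be the state of the reflected light and the ancillas for qubit state $j$. We can purify both $\rho_j$ by sending the lost photons into one common mode, with an arbitrary relative phase $\varphi$. The overlap of these purifications is $\Phi(\zeta_\varphi)$, where

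$$
\zeta_\varphi=r_1^*r_2+e^{i\varphi}\sqrt{\lambda_1\lambda_2}.
$$

By Uhlmann's theorem, the fidelity $\|\sqrt{\rho_1}\sqrt{\rho_2}\|_1$ is at least the modulus of this overlap. The fidelity cannot decrease under a trace-preserving operation [24], and its final value is $\langle\alpha|{-\alpha}\rangle$. Hence

$$
|\Phi(\zeta_\varphi)|\le e^{-2\alpha^2}\quad\text{for all }\varphi. \tag{B3}
$$

### 3. Connecting the two bounds

First, let $\lambda_1<\lambda_2$. Then $|r_2|<|r_1|$, and

$$
M(\zeta)=\frac{r_2-r_1\zeta}{r_1^*-r_2^*\zeta}
$$

maps the unit disk conformally onto itself. Inserting $\zeta_\varphi$ gives

$$
M(\zeta_\varphi)=\sqrt{\frac{\lambda_1}{\lambda_2}}\;\frac{r_2\sqrt{\lambda_1}-r_1e^{i\varphi}\sqrt{\lambda_2}}{r_1^*\sqrt{\lambda_2}-r_2^*e^{i\varphi}\sqrt{\lambda_1}}.
$$

The last fraction has unit modulus. Hence, the circle $\{\zeta_\varphi\}$ is mapped onto the circle of radius $\varrho=\sqrt{\lambda_1/\lambda_2}$ around the origin.

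Hadamard's three-circles theorem [25] states that the logarithm of the maximum modulus of an analytic function is convex in the logarithm of the radius. We apply it to $\Phi\circ M^{-1}$, which is bounded by $e^{-2\alpha^2}$ at radius $\varrho$ and by 1 at radius 1. Together with the maximum principle, this yields for all $0\le\nu\le1$

$$
|M(\zeta)|\le\varrho^\nu\quad\Longrightarrow\quad|\Phi(\zeta)|\le e^{-2\nu\alpha^2}. \tag{B4}
$$

We choose $\nu=2K/(1+K)$, which is at most 1 because $C_\text{int}\ge4$. We now show that $\zeta=y$ meets the condition in Eq. (B4). Using Eq. (B1) and $2y\le1+y$, we find

$$
\begin{aligned}
|r_2-r_1y|^2&=y|r_1-r_2|^2+(1-y)\big(|r_2|^2-y|r_1|^2\big)\\
&\le y(1-y)\lambda_1\Big(\frac1K+1\Big)\le\frac{(1-y^2)\lambda_1}{\nu}.
\end{aligned}
$$

If the left-hand side vanishes, then $M(y)=0$ and the condition holds. Otherwise,

$$
\frac1{|M(y)|^2}=1+\frac{(1-y^2)(\lambda_2-\lambda_1)}{|r_2-r_1y|^2}\ge1+\nu\Big(\frac{\lambda_2}{\lambda_1}-1\Big)\ge\Big(\frac{\lambda_2}{\lambda_1}\Big)^\nu,
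$$

where the last step is Bernoulli's inequality. Hence $|M(y)|\le\varrho^\nu$. Equations (B2) and (B4) now give

$$
\frac V{V_0}\le\exp\!\Big(-\frac{2K}{1+K}\alpha^2\Big), \tag{B5}
$$

which is Eq. (19).

Finally, let $\lambda_1=\lambda_2$. If $r_1=r_2$, then $\zeta_0=1$ and Eq. (B3) implies $\alpha=0$. Otherwise, we note that this subsection bounds $\Phi(y)$ by $\max_\varphi|\Phi(\zeta_\varphi)|^\nu$ using only Eq. (B1) and $\lambda_j=1-|r_j|^2$. We replace $r_2$ by $(1-\epsilon)r_2$ at fixed $y$. Then $\lambda_1<\lambda_2$, and Eq. (B1) holds with some $K_\epsilon\le K$ that tends to $K$ for $\epsilon\to0$. Uniform continuity of $\Phi$ again gives Eq. (B5). This completes the proof.

## Appendix C: Loss outside the cavity

Let each beam suffer a loss $L_1$ before and $L_2$ after the signal is reflected. Equal losses commute with a beam splitter, so $L_2$ also represents equal loss in its two outputs, including inefficient homodyne detection.

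In the signal arm, the additional loss only enlarges the loss vectors:

$$
\begin{gathered}
\boldsymbol\ell'=\big(\sqrt{L_1},\ \sqrt{1-L_1}\,\boldsymbol\ell,\ \sqrt{(1-L_1)L_2}\;r\big),\\
\boldsymbol d'=\big(0,\ \boldsymbol d,\ \sqrt{L_2}\,\beta\big),\qquad \beta'=\sqrt{1-L_2}\,\beta.
\end{gathered}\tag{C1}
$$

With our convention $r>0$, Eqs. (3) and (5) give $\boldsymbol\ell\cdot\boldsymbol d=(1-r)\beta$ at both operating points. We decompose $\boldsymbol d'$ with respect to $\boldsymbol\ell'$ as before. The idler transmission is $T=(1-L_1)(1-L_2)$, the signal transmission is $R=Tr^2$, and $\lambda'=1-R$.

For any beam-splitter parameter $t$, the measured observable is proportional to $Y=p_i+tp_s$. The operators $X=x_s-tx_i$ and $p_s$ commute with $Y$ and form a canonical pair. With $v_s=1+2R\bar n$, $v_i=1+2T\bar n$, and $c=2\sqrt{RT\bar n(\bar n+1)}$, we obtain

$$
\begin{gathered}
\langle X^2\rangle=v_s+t^2v_i-2tc,\qquad \langle Y^2\rangle=v_i+t^2v_s-2tc,\\
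\langle p_\parallel Y\rangle=2\sqrt{\lambda'}\,\Big[t\bar n\sqrt R-\sqrt{T\bar n(\bar n+1)}\Big].
\end{gathered}\tag{C2}
$$

We choose the feedforward to remove the conditional mean of $p_s$, and the amplifier gain such that $x_1=X/\sqrt{\langle X^2\rangle}$. Each cat component is then Gaussian, with unit variance in $x_1$ and with

$$
\alpha^2=\frac{\beta'^2}{\langle X^2\rangle},\qquad \operatorname{Var}(p_1)=\frac{\langle X^2\rangle(v_sv_i-c^2)}{\langle Y^2\rangle}. \tag{C3}
$$

For mixed components, we define $V$ as the normalized qubit coherence that would remain if the conditional displacement $\pm\alpha$ were undone. This is the average contrast of the interference fringes in $p_1$, and it agrees with Eq. (1) for pure components. The argument leading to Eq. (15) gives

$$
\xi=\frac{\langle X^2\rangle}{\beta'^2}\big(d_\perp'^{\,2}+v_\parallel d_\parallel'^{\,2}\big),\qquad
v_\parallel=1+2\lambda'\bar n-\frac{\langle p_\parallel Y\rangle^2}{\langle Y^2\rangle}. \tag{C4}
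$$

For $L_1=L_2=0$ and $t=qr$, this reproduces Eq. (16).

As an example, we consider point I with $L_1=L_2=1\%$, $\bar n=24.5$, and $t=0.89$. We find $d_\perp'^{\,2}/\beta'^2=0.0253$, $d_\parallel'^{\,2}/\beta'^2=0.0518$, $\langle X^2\rangle=0.240$, and $v_\parallel=0.207$. Hence $\xi=0.86\%$ and $\alpha^2=58$, with $\operatorname{Var}(p_1)=1.33$.
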